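# Independence of premise for intuitionistic set theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that intuitionistic Zermelo–Fraenkel set theory IZF is closed under the independence of premise rule. We also prove that IZF and constructive set theory CZF are closed under the version of this rule whose witness ranges over a finite type. This answers two questions of Frittaion, Nemoto and Rathjen for IZF, and one of them for CZF. For CZF we obtain the untyped rule only when the premise is bounded or the witness is unique. The same method shows that the admissible propositional rules of IZF are those of intuitionistic logic. The organization of the proofs follows the relative induction principles of Bocquet, Kaposi and Sattler for type theory.

## 1 Introduction

**Independence of premise.** Let $\mathbb N_\sigma$ be the set of objects of finite type $\sigma$, so that $\mathbb N_0=\omega$ and $\mathbb N_{\rho\to\pi}$ is the set of functions from $\mathbb N_\rho$ to $\mathbb N_\pi$. We study the following rules, where $y$ is not free in $\psi$ and other free variables are allowed.

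$$(\mathrm{IP})\quad\frac{\neg\psi\to\exists y\,\varphi}{\exists y\,(\neg\psi\to\varphi)}\qquad\qquad(\mathrm{IP}_\sigma)\quad\frac{\neg\psi\to\exists y\in\mathbb N_\sigma\,\varphi}{\exists y\in\mathbb N_\sigma\,(\neg\psi\to\varphi)}$$

The second rule is not a special case of the first: its witness must be a total functional whether or not the premise holds.

Such rules are known for arithmetic [16] and for higher-order logic [10]. They are often proved together with the existence property, which fails for IZF [5] and for CZF [15]. Continuing [11], Frittaion, Nemoto and Rathjen [6] proved a weak form of $\mathrm{IP}_\sigma$, with conclusion $\exists y\,(\neg\psi\to y\in\mathbb N_\sigma\wedge\varphi)$. They ask whether $\mathrm{IP}_\sigma$ and IP are admissible in CZF or any other familiar intuitionistic set theory [6, Problems 1.4 and 1.5].

**Admissible rules.** Visser's rules form a basis for the admissible rules of intuitionistic propositional logic IPC [8], and Heyting arithmetic has the same admissible propositional rules as IPC [17]. Passmann proved the corresponding result for CZF [13]. Iemhoff and Passmann treat set theories whose Kripke models can be extended by a new root, including theories based on Replacement [9]. We know of no earlier determination of these rules for IZF.

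**Relative induction.** Bocquet, Kaposi and Sattler [3] organize gluing arguments around a functor from a category of contexts into the syntax. The induction is carried out once, in presheaves over that category. The theorem it yields depends on the functor and on the available context extensions.

We follow this organization inside set theory. Our contexts form a preorder $\mathcal C$, and the functor $F:\mathcal C\to\Omega$ sends a context to the truth value that it assumes. The following choices are used.

| Contexts | Functor | Result |
|---|---|---|
| $\{\diamond\}$ | constant | IP for small premises, and $\mathrm{IP}_\sigma$ (Sections 4.1, 4.3) |
| $\Omega$ | identity | IP without full Separation (Section 4.2) |
| germs of truth values | constant | Visser's rules (Section 4.4) |

As in [3], an implication out of a representable presheaf is computed by extending the context. Here this is what validates Bounded Separation, even when $\mathcal C$ is a proper class or its order is given by an unbounded formula.

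**Gluing and realizability.** Our names carry a true value, as do those of Rathjen's realizability with truth [14]. The verification of the axioms resembles that for Heyting-valued models [7]. Over $\{\diamond\}$, the construction is a set-theoretic counterpart of the translations of Friedman [4] and de Jongh, which give these rules for arithmetic (see [16, 17]). We also apply one realizer in two situations, once for termination and once for correctness. This imitates the potential and actual realizers of Kreisel's modified realizability.

**Contributions.** Let $T$ be CZF, optionally extended by Powerset, by full Separation, or by both. The last theory is IZF.

- If $T\neq\mathrm{CZF}$, then $T$ is closed under IP (Theorem 13).
- $T$ is closed under $\mathrm{IP}_\sigma$ for every $\sigma$ (Theorem 15).
- $T$ is closed under Visser's rules with free variables, and has the same admissible propositional rules as IPC (Theorem 16 and Corollary 17).

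We do not settle the unrestricted rule IP for CZF itself. Theorem 13 proves it for bounded premises and for unique witnesses.

## 2 Set theories, small sieves and realizability

- CZF has the axioms of Extensionality, Pairing, Union, Infinity, Set Induction, Bounded Separation, Strong Collection and Subset Collection [2]. We take Pairing and Union in their weak forms, which assert the existence of a superset.
- We write $\mathrm{Coll}_\varphi(a,d)$ for $\forall x\in a\,\exists y\in d\,\varphi\wedge\forall y\in d\,\exists x\in a\,\varphi$. The two collection schemes are
$$\forall x\in a\,\exists y\,\varphi\to\exists d\,\mathrm{Coll}_\varphi(a,d),$$
$$\exists c\,\forall w\,\big(\forall x\in a\,\exists y\in b\,\varphi(x,y,w)\to\exists d\in c\ \mathrm{Coll}_\varphi(a,d)\big).$$
- Over the other axioms, Subset Collection follows from Powerset and is equivalent to Fullness [2]. Fullness says that for all $a,b$ there is a set of total relations from $a$ to $b$ that is *full*: every total relation contains one of its members.
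- In CZF, a class of rules, each with a set of premises, generates a least closed class [2].
- $\Omega$ is the class of subsets of $1=\{0\}$. A set $u$ used as a formula means $\exists v\in u\,(v=v)$.
- Constructions are performed inside $T$. Their parameters are treated as fresh variables and instantiated afterwards.

### 2.1 Small sieves

**Definition 1.** A *category of contexts* is a class $\mathcal C$ with a class preorder $\le$ and two operations:

- a greatest lower bound $\bigwedge G$ for each set $G\subseteq\mathcal C$, giving in particular $\top$ and $h\wedge k$;
- an implication, such that $h\le(k\Rightarrow g)$ iff $h\wedge k\le g$.

A *sieve* is a downward closed subclass $S$ of $\mathcal C$. It is *small* if some set $G\subseteq\mathcal C$ generates it, meaning that $h\in S$ iff $\exists g\in G\,(h\le g)$.

**Lemma 2.** Let $(S_i)_{i\in I}$ be a family of small sieves indexed by a set.

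1. There is a function $i\mapsto G_i$ such that $G_i$ generates $S_i$.
2. The sieves $\bigcup_iS_i$ and $\bigcap_iS_i$ are small.
3. If $S$ and $S'$ are small and $k\in\mathcal C$, then $S/k=\{h\mid h\wedge k\in S\}$ and $(S\Rightarrow S')=\{h\mid\forall h'\le h\,(h'\in S\to h'\in S')\}$ are small.

*Proof.* (1) Strong Collection gives a set of pairs $(i,G)$ in which $G$ generates $S_i$ and every $i$ occurs. Let $G_i$ be the union of the sets paired with $i$.

(2) The union is generated by $X=\bigcup_iG_i$. For the intersection, let $\mathcal R$ be a full set of total relations from $I$ to $X$. We take as generators the contexts $\bigwedge\operatorname{ran}R$, for those $R\in\mathcal R$ with $\forall(i,g)\in R\,(g\in G_i)$. They lie in every $S_i$.

Conversely, let $h\in\bigcap_iS_i$. Strong Collection gives a total relation whose pairs $(i,g)$ satisfy $g\in G_i$ and $h\le g$. It contains some $R\in\mathcal R$, and then $h\le\bigwedge\operatorname{ran}R$.

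(3) If $G$ generates $S$, then $\{k\Rightarrow g\mid g\in G\}$ generates $S/k$, and $(S\Rightarrow S')=\bigcap_{g\in G}S'/g$. ∎

### 2.2 Realizability with truth

We recall what we need from [14] and [6]. Let $A$ be a partial combinatory algebra, with pairing $\mathbf p$ and projections written $e_0,e_1$. An *r-name* is a pair $x=(x^\circ,x^*)$, where $x^*$ is a set of pairs $(e,y)$ such that $e\in A$, $y$ is an r-name and $y^\circ\in x^\circ$. Every set is $x^\circ$ for some r-name $x$. The formula $\varphi^\circ$ results from replacing each r-name $x$ in $\varphi$ by $x^\circ$. We use these clauses:

- $e\mathrel{\mathsf r}\varphi\wedge\chi$ iff $e_0\mathrel{\mathsf r}\varphi$ and $e_1\mathrel{\mathsf r}\chi$.
- $e\mathrel{\mathsf r}\varphi\vee\chi$ iff either $e_0=\mathbf 0$ and $e_1\mathrel{\mathsf r}\varphi$, or $e_0=\mathbf 1$ and $e_1\mathrel{\mathsf r}\chi$.
- $e\mathrel{\mathsf r}\varphi\to\chi$ iff $\varphi^\circ\to\chi^\circ$, and $ed\mathrel{\mathsf r}\chi$ whenever $d\mathrel{\mathsf r}\varphi$.
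- $e\mathrel{\mathsf r}\forall x\,\varphi(x)$ iff $e\mathrel{\mathsf r}\varphi(b)$ for every r-name $b$.
- $e\mathrel{\mathsf r}\forall x\in a\,\varphi(x)$ iff $\forall x\in a^\circ\,\varphi^\circ(x)$, and $ed\mathrel{\mathsf r}\varphi(b)$ for all $(d,b)\in a^*$.
- $e\mathrel{\mathsf r}\exists x\in a\,\varphi(x)$ iff $e_1\mathrel{\mathsf r}\varphi(b)$ for some $b$ with $(e_0,b)\in a^*$.

**Theorem 3** ([6, 14]).

1. CZF proves that $e\mathrel{\mathsf r}\varphi$ implies $\varphi^\circ$.
2. If $T$ proves a sentence, then $T$ proves that this sentence is realized.
3. CZF defines an algebra $A$, called reflexive over the finite types, with the following structure.
   - There are injections $f\mapsto\bar f$ from each $\mathbb N_\tau$ to $A$.
   - For $\tau=(\rho\to\pi)$ there is $\mathbf i_\tau\in A$ such that $\mathbf i_\tau e=\bar f$ whenever $f\in\mathbb N_\tau$ and $e\bar z=\overline{f(z)}$ for all $z\in\mathbb N_\rho$.
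   - There are r-names $\dot f$ with $\dot f^\circ=f$ such that the formula defining $\mathbb N_\tau$ is realized at $\dot{\mathbb N}_\tau=(\mathbb N_\tau,\{(\bar f,\dot f)\mid f\in\mathbb N_\tau\})$.

We use the algebra of part (3). Put $u_0=(0,\emptyset)$ and $u_1=(1,\emptyset)$. As formulas, neither has a realizer. Hence, for every $e\in A$ and every formula $\chi$,

$$e\mathrel{\mathsf r}(u_0\to\chi)\ \text{ always holds},\qquad e\mathrel{\mathsf r}(u_1\to\chi)\iff\chi^\circ.\tag{1}$$

## 3 Relative induction principles

This section states the induction principle and its three instances. The proofs of Lemma 6 and Theorem 7 are in the appendix.

**Definition 4.** A *base* $(\mathcal C,F,O)$ consists of:

- a category of contexts $\mathcal C$;
- a monotone class function $F:\mathcal C\to\Omega$ with $F(h\wedge k)=Fh\cap Fk$, such that the sieve $\{h\mid Fh\subseteq p\}$ is small for every $p\in\Omega$;
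- a small sieve $O$ of *null* contexts.

The base is *suitable for $T$* if two conditions hold. If $T$ lacks Powerset, then $F$ is constant. If $T$ has Powerset or full Separation, then $\mathcal C$ is a set.

We write $h\models\theta$ for $h\in O\vee(Fh\to\theta)$.

**Definition 5.** *Names* are defined inductively. A name is a pair $a=(a^\circ,a^\bullet)$, where $a^\bullet$ is a set of *entries* $(k,b)$ such that $k\in\mathcal C$, $b$ is a name, and $Fk\to b^\circ\in a^\circ$. Every set $x$ has the name $\check x=(x,\{(\top,\check y)\mid y\in x\})$.

For formulas with names as parameters, we define $\varphi^\circ$ as before and set

$$\begin{aligned}
h\Vdash\bot&\iff h\in O\\
h\Vdash a\in b&\iff h\in O\ \vee\ \exists(k,c)\in b^\bullet\,(h\le k\text{ and }h\Vdash a=c)\\
h\Vdash a=b&\iff h\models a^\circ=b^\circ,\ \ \forall(k,c)\in a^\bullet\,(h\wedge k\Vdash c\in b),\\
&\qquad\quad\text{and }\forall(k,c)\in b^\bullet\,(h\wedge k\Vdash c\in a)\\
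h\Vdash\varphi\wedge\chi&\iff h\Vdash\varphi\text{ and }h\Vdash\chi\\
h\Vdash\varphi\vee\chi&\iff h\Vdash\varphi\text{ or }h\Vdash\chi\\
h\Vdash\varphi\to\chi&\iff h\models\varphi^\circ\to\chi^\circ\text{ and }\forall k\le h\,(k\Vdash\varphi\to k\Vdash\chi)\\
h\Vdash\forall x\,\varphi&\iff h\models\forall x\,\varphi^\circ\text{ and }h\Vdash\varphi(a)\text{ for every name }a\\
h\Vdash\exists x\,\varphi&\iff h\Vdash\varphi(a)\text{ for some name }a.
\end{aligned}$$

The clauses for $\in$ and $=$ form a simultaneous inductive definition, in which each rule has a set of premises. We call the conjuncts involving $\models$ the *truth clauses*.

**Lemma 6.** For each formula $\varphi$, the class $\|\varphi\|=\{h\mid h\Vdash\varphi\}$ is a sieve containing $O$, and $h\Vdash\varphi$ implies $h\models\varphi^\circ$.

**Theorem 7** (Induction principle relative to $F$). Fix a base that $T$ proves to be suitable. If $T\vdash\varphi(\vec x)$, then $T$ proves that $\top\Vdash\varphi(\vec a)$ for all names $\vec a$.

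A forced existential statement supplies a name $a$, and so an actual set $a^\circ$. The existence of this set does not depend on the assumption $Fh$; only its properties do. To use this, we have to lift the parameters and hypotheses of a theorem to the model, which resembles the role of a relative section in [3]. Parameters are lifted by $x\mapsto\check x$, and we leave this implicit. Negated hypotheses are lifted as follows.

**Lemma 8.** Suppose that $Fk=0$ implies $k\in O$. If $Fh\to\neg\psi^\circ$, then $h\Vdash\neg\psi$.

*Proof.* The truth clause holds by assumption. Let $k\le h$ force $\psi$. By Lemma 6, either $k\in O$ or $Fk\to\psi^\circ$. In the second case $Fk=0$, so again $k\in O$. ∎

**Construction 9** (Two elementary bases).

1. For $u,z\in\Omega$, the *point base* $\mathrm{Pt}(u,z)$ has $\mathcal C=\{\diamond\}$, $F\diamond=u$ and $O=\{\diamond\mid z\}$. It is suitable for every $T$. We write $\mathrm{Pt}(u)$ when $z=\{0\mid\neg u\}$.
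2. If $T$ has Powerset, the *identity base* has $\mathcal C=(\Omega,\subseteq)$, $F=\mathrm{id}$ and $O=\{0\}$. It is suitable for $T$.

Both $\mathrm{Pt}(u)$ and the identity base satisfy the hypothesis of Lemma 8. In both, $h\models\theta$ is equivalent to $Fh\to\theta$.

**Construction 10** (Germs). For every $u\in\Omega$ and every formula $Z$, we construct a suitable base in which $F$ is constantly $u$, and $\top\in O$ iff $Z$.

*Construction.* If $T$ has full Separation, take $\mathrm{Pt}(u,\{0\mid Z\})$. Otherwise $Z$ need not have a truth value, and we approximate it by the class $I=\{z\in\Omega\mid z\to Z\}$.

Say that $\theta(z)$ holds *eventually* if $\exists z'\in I\,\forall z\in I\,(z'\subseteq z\to\theta(z))$. The class $I$ is closed under unions of its subsets. By Strong Collection, "eventually" therefore commutes with bounded universal quantifiers.

For $T=\mathrm{CZF}$, let $\mathcal C$ be the class of all sets. For $z\in\Omega$, define by $\in$-recursion

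$$[h]_z=\{0\mid\forall k\in h\ ([k]_z\subseteq z)\}.$$

Put $\bigwedge G=\bigcup G$, $(h\Rightarrow g)=\{h\cup k\mid k\in g\}$ and $o=\{\emptyset\}$. Unfolding the definition shows that $[-]_z$ preserves meets and implication, and that $[o]_z=z$. If $T$ has Powerset, take instead $\mathcal C=\Omega^\Omega$ with the pointwise operations, $[h]_z=h(z)$ and $o=\mathrm{id}$.

In both cases let $h\le k$ mean that eventually $[h]_z\subseteq[k]_z$. By the commutation above, this is a category of contexts. The sieve $\{h\mid u\subseteq p\}$ is generated by $\{\top\mid u\subseteq p\}$. Let $O$ be generated by $\{o\}$. Then $\top\in O$ iff eventually $z=1$, iff $1\in I$, iff $Z$. ∎

## 4 Applications

### 4.1 Small premises

**Proposition 11.** If $T\vdash\neg\psi\to\exists y\,\varphi$, then $T\vdash\forall u\,\big((u\to\neg\psi)\to\exists y\,(u\to\varphi)\big)$.

*Proof.* Here and below we may assume $u\in\Omega$, by passing to $\{0\mid u\}$. Assume $u\to\neg\psi$ and use the base $\mathrm{Pt}(u)$. By Lemma 8, $\neg\psi$ is forced. By Theorem 7, $\varphi(a)$ is forced for some name $a$. Lemma 6 gives $u\to\varphi(a^\circ)$. ∎

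### 4.2 Arbitrary premises

Without full Separation, the premise need not have a truth value. The next lemma, proved in Appendix A.3, replaces it by a bounded consequence.

**Lemma 12.** Let $T$ be CZF or CZF + Powerset. If $T\vdash\neg\psi\to\exists y\,\varphi$, then

$$T\vdash\exists a\,\Big((\neg\psi\to\neg a)\wedge\big(\neg a\to\exists y\,(\neg\psi\to\varphi)\big)\Big).$$

**Theorem 13.** Suppose $T\vdash\neg\psi\to\exists y\,\varphi$. Then $T\vdash\exists y\,(\neg\psi\to\varphi)$ in each of the following cases.

1. $T$ has full Separation, or $\psi$ is bounded.
2. $T$ is CZF + Powerset.
3. $T$ is CZF and $T\vdash\neg\psi\to\exists!y\,\varphi$.

In particular, IZF is closed under IP.

*Proof.* (1) Apply Proposition 11 with $u=\{0\mid\neg\psi\}$.

(2) Apply Theorem 7, over the identity base, to the conclusion of Lemma 12. We obtain a name $a$ such that $\neg\psi\to\neg a^\circ$ holds and

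$$1\Vdash\neg a\to\exists y\,(\neg\psi\to\varphi).$$

Now extend the context to $h=\{0\mid\neg a^\circ\}$. By Lemma 8, $h\Vdash\neg a$. So there is a name $b$ with $h\Vdash\neg\psi\to\varphi(b)$. By Lemma 6, $\neg a^\circ\to(\neg\psi\to\varphi(b^\circ))$. Since $\neg\psi$ implies $\neg a^\circ$, the set $b^\circ$ is a witness.

(3) Take $a$ as in Lemma 12. Strong Collection over $\{0\mid\neg a\}$ gives a set $Y$ that is inhabited if $\neg a$, and whose members all satisfy $\neg\psi\to\varphi(y)$. Under $\neg\psi$, the set $Y$ is the singleton of the unique solution of $\varphi$. Hence $\bigcup Y$ is a witness. ∎

In case (2), the assumption $\neg a^\circ$ is known only after the model has been built. This is why we use a base with context extensions there.

### 4.3 Witnesses of finite type

For $\tau=(\rho\to\pi)$, let $L_\tau(u)$ be the formula

$$\forall y\,\Big((u\to y\in\mathbb N_\tau)\wedge\forall z\in\mathbb N_\rho\,\exists w\in\mathbb N_\pi\,(u\to(z,w)\in y)\ \to\ \exists f\in\mathbb N_\tau\,(u\to f=y)\Big).$$

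This is a weak choice principle. Fix $\sigma$, and let $L(u)$ be the conjunction of the $L_\tau(u)$ over all function types $\tau$ occurring in $\sigma$, including $\sigma$ itself. We first use $L(u)$ as a hypothesis and then remove it.

**Lemma 14.** If $T\vdash\neg\psi\to\exists y\in\mathbb N_\sigma\,\varphi$, then

$$T\vdash\forall u\,\big(L(u)\wedge(u\to\neg\psi)\to\exists y\in\mathbb N_\sigma\,(u\to\varphi)\big).$$

*Proof.* Assume $L(u)$ and $u\to\neg\psi$, and use $\mathrm{Pt}(u)$. Write $\Vdash\theta$ for $\diamond\Vdash\theta$, and $\Box\theta$ for $u\to\theta$. Then $\Vdash\theta$ implies $\Box\theta^\circ$, and $\neg u$ implies that every formula is forced. The forced formulas are closed under deduction in $T$. Under $\Vdash$, the expression $a\in\mathbb N_\tau$ stands for the formula that defines membership in $\mathbb N_\tau$.

We prove three statements by induction on the subtypes $\tau$ of $\sigma$.

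- **(a)** If $\Vdash a\in\mathbb N_\tau$, then $\Box(a^\circ=f)$ for some $f\in\mathbb N_\tau$.
- **(b)** For each $f\in\mathbb N_\tau$ there is a name $a$ with $a^\circ=f$ and $\Vdash a\in\mathbb N_\tau$.
- **(c)** If $\Vdash a,b\in\mathbb N_\tau$ and $\Box(a^\circ=b^\circ)$, then $\Vdash a=b$.

*Type $0$.* Appendix A.2 shows that $\check\omega$ is forced to be $\omega$. Thus $\Vdash a\in\mathbb N_0$ iff either $\neg u$, or $\Vdash a=\check n$ for some $n\in\omega$. This gives (a) and (b). For (c), we may suppose $\Vdash a=\check n$ and $\Vdash b=\check m$, so that $\Box(n=m)$. Equality on $\omega$ is decidable, so $n=m$ or $\neg u$. Both give $\Vdash a=b$.

*Type $\tau=(\rho\to\pi)$.* For (a), let $\Vdash a\in\mathbb N_\tau$, so that $\Box(a^\circ\in\mathbb N_\tau)$. Given $z\in\mathbb N_\rho$, take a name $c$ for it by (b). There is a name $d$ with $\Vdash d\in\mathbb N_\pi\wedge(c,d)\in a$. By (a) for $\pi$, some $w\in\mathbb N_\pi$ satisfies $\Box((z,w)\in a^\circ)$. Now apply $L_\tau(u)$ to $a^\circ$.

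For (c), it suffices to force

$$\forall z,w,w'\,\big((z,w)\in a\wedge(z,w')\in b\to w=w'\big).$$

The truth clauses hold because, under $u$, the sets $a^\circ$ and $b^\circ$ are the same function. If the antecedent is forced at names $c,d,d'$, then $\Vdash d,d'\in\mathbb N_\pi$ and $\Box(d^\circ=d'^\circ)$. So (c) for $\pi$ applies.

For (b), take a name $s$ that is forced to be $\mathbb N_\rho\times\mathbb N_\pi$, and put

$$a=\big(f,\ \{(\diamond,e)\in s^\bullet\mid\Box(e^\circ\in f)\}\big).$$

Then $\Vdash a\subseteq s$. By the clause for membership, $\Vdash e\in s$ and $\Box(e^\circ\in f)$ together imply $\Vdash e\in a$. It remains to force that $a$ is single-valued and total. The truth clauses hold since $a^\circ=f$, and single-valuedness follows from (c) for $\pi$ as above.

For totality, let $\Vdash c\in\mathbb N_\rho$. By (a) for $\rho$, take $z\in\mathbb N_\rho$ with $\Box(c^\circ=z)$. By (b) for $\pi$, take a name $d$ for $f(z)$. Let $e$ be a name that is forced to be the pair $(c,d)$. Then $\Vdash e\in s$ and $\Box(e^\circ\in f)$, so $\Vdash e\in a$. This completes the induction.

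Finally, Lemma 8 and Theorem 7 give a name $a$ with $\Vdash a\in\mathbb N_\sigma\wedge\varphi(a)$. Take $f$ by (a). Then $\Box\varphi(f)$. ∎

**Theorem 15.** If $T\vdash\forall\vec x\,(\neg\psi\to\exists y\in\mathbb N_\sigma\,\varphi)$, where $\vec x$ lists all parameters, then

$$T\vdash\exists y\in\mathbb N_\sigma\,\forall\vec x\,(\neg\psi\to\varphi).$$

In particular, CZF and IZF are closed under $\mathrm{IP}_\sigma$.

*Proof.* In the conclusion of Lemma 14, replace the displayed bounds $\mathbb N_\tau$, including those in $L(u)$, by variables $X_\tau$. Add their defining formulas to the antecedent and take the universal closure. By Theorem 3(2), $T$ proves that this sentence has a realizer $t$. We instantiate each $X_\tau$ by $\dot{\mathbb N}_\tau$.

We claim that the element

$$\ell_\tau=\lambda b.\ \mathbf p\,\big(\mathbf i_\tau(\lambda z.\,(b_1z)_0)\big)\,\mathbf 0$$

realizes both $L_\tau(u_0)$ and $L_\tau(u_1)$. Both formulas are true: $L_\tau(0)$ because $\mathbb N_\tau$ is inhabited, and $L_\tau(1)$ by taking $f=y$.

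Let $b$ realize the antecedent of $L_\tau(u_i)$ at an r-name $y$. Then $u_i^\circ\to y^\circ\in\mathbb N_\tau$. For each $z\in\mathbb N_\rho$ there is a unique $w\in\mathbb N_\pi$ with $(b_1\bar z)_0=\bar w$, and it satisfies $u_i^\circ\to(z,w)\in y^\circ$. The assignment $z\mapsto w$ is thus a function $f\in\mathbb N_\tau$ with $u_i^\circ\to f=y^\circ$. By Theorem 3(3), $\ell_\tau b=\mathbf p\bar f\mathbf 0$, which realizes the consequent by (1). This proves the claim.

Let $e$ be the tuple consisting of realizers for the defining formulas of the $\dot{\mathbb N}_\tau$, the elements $\ell_\tau$, and $\mathbf 0$ for the conjunct $u\to\neg\psi$. It depends on neither $u$ nor $\vec x$. We use $te$ twice.

First take $u=u_0$ and any r-names for $\vec x$. By (1), $e$ realizes the antecedent. Therefore $te$ is defined, and $(te)_0=\bar f$ for some $f\in\mathbb N_\sigma$. No assumption on $\psi$ has been made.

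Now let $\vec x$ satisfy $\neg\psi$. Choose r-names for $\vec x$ and take $u=u_1$. By (1), the same $e$ realizes the antecedent. Hence $(te)_0=\bar g$ for some $g\in\mathbb N_\sigma$ with $\varphi(\vec x,g)$. By injectivity, $g=f$. ∎

### 4.4 Visser's rules

**Theorem 16.** Let $U=\bigwedge_{i=1}^n(A_i\to B_i)$, where all formulas are arbitrary and may have free variables. If $T\vdash U\to A_{n+1}\vee A_{n+2}$, then $T\vdash\bigvee_{j=1}^{n+2}(U\to A_j)$.

*Proof.* Let $u\in\Omega$ satisfy $u\to U$. Use Construction 10 with $Z=\bigvee_j(u\to A_j)$.

If a context $k$ forces some $A_j$, then $k\in O$ or $u\to A_j$. In the second case $Z$ holds, so every context is null. Thus $k\in O$ in both cases.

Null contexts force every $B_i$, and the truth clauses for $U$ hold by assumption. Hence $\top\Vdash U$. By Theorem 7, $\top$ forces $A_{n+1}$ or $A_{n+2}$. Therefore $\top\in O$, which means that $Z$ holds. We have shown

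$$T\vdash\forall\vec x\,\forall u\,\Big((u\to U)\to\bigvee_j(u\to A_j)\Big).$$

Let $t$ realize this sentence, and fix r-names for $\vec x$. Taking $u=u_0$, we see by (1) that $t\mathbf 0$ is defined and that its tags select a disjunct $j$. If $U$ holds, then $\mathbf 0$ also realizes $u_1\to U$. The same element $t\mathbf 0$ selects the same disjunct, so $u_1\to A_j$ is realized and $A_j$ holds. Thus $U\to A_j$. ∎

A propositional rule $A/B$ is *admissible in $T$* if, under every substitution of sentences for its variables, provability of $A$ implies provability of $B$. We use three known results, under the usual assumption that ZF is sound.

- Every admissible rule of IPC is derivable in IPC from Visser's rules. These are the rules of Theorem 16 with an extra disjunct $C$ in both premise and conclusion [8].
- $T$ has the disjunction property. This is the standard consequence of Theorem 3(1,2) over Kleene's first algebra [14].
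- Every propositional formula that is unprovable in IPC has a substitution instance that is unprovable in IZF [12].

**Corollary 17.** The admissible propositional rules of $T$, and in particular of IZF, are exactly those of IPC.

*Proof.* By Theorem 16 and the disjunction property, $T$ is closed under Visser's rules. It is therefore closed under every admissible rule of IPC.

Conversely, suppose that a propositional substitution $s$ makes $sA$ provable and $sB$ unprovable in IPC. Choose an instance of $sB$ that is unprovable in IZF, and hence in $T$. The corresponding instance of $sA$ is provable in $T$, so $A/B$ is not admissible in $T$. ∎

For CZF, Corollary 17 recovers the result of [13].

## 5 Future work

The rule IP remains open for CZF when the premise is unbounded and the witness is not unique. Lemma 12 applies in that case. However, our proof of Subset Collection needs $F$ to be constant, so it does not cover the identity base, which is a proper class in CZF.

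It would also be useful to know which bases validate Dependent Choice and the Regular Extension Axiom, so that the rules could be extended to theories with these axioms.

## References

1. P. Aczel. The Russell–Prawitz modality. *Math. Structures Comput. Sci.* 11, 2001.
2. P. Aczel and M. Rathjen. *Notes on constructive set theory.* Institut Mittag-Leffler, Report 40, 2001.
3. R. Bocquet, A. Kaposi and C. Sattler. Relative induction principles for type theories. arXiv preprint, 2021.
4. H. Friedman. Classically and intuitionistically provably recursive functions. In *Higher Set Theory*, LNM 669, 1978.
5. H. Friedman and A. Ščedrov. The lack of definable witnesses and provably recursive functions in intuitionistic set theories. *Adv. Math.* 57, 1985.
6. E. Frittaion, T. Nemoto and M. Rathjen. Choice and independence of premise rules in intuitionistic set theory. *Ann. Pure Appl. Logic* 174, 2023. arXiv:2411.19907.
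7. N. Gambino. Heyting-valued interpretations for constructive set theory. *Ann. Pure Appl. Logic* 137, 2006.
8. R. Iemhoff. On the admissible rules of intuitionistic propositional logic. *J. Symb. Logic* 66, 2001.
9. R. Iemhoff and R. Passmann. Logics and admissible rules of constructive set theories. *Phil. Trans. R. Soc. A* 381, 2023.
10. J. Lambek and P. J. Scott. Independence of premisses and the free topos. In *Constructive Mathematics*, LNM 873, 1981.
11. T. Nemoto and M. Rathjen. The independence of premise rule in intuitionistic set theories. arXiv:1911.08027, 2019.
12. R. Passmann. De Jongh's theorem for intuitionistic Zermelo–Fraenkel set theory. *CSL*, 2020.
13. R. Passmann. The first-order logic of CZF is intuitionistic first-order logic. *J. Symb. Logic* 89, 2024.
14. M. Rathjen. The disjunction and related properties for constructive Zermelo–Fraenkel set theory. *J. Symb. Logic* 70, 2005.
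15. A. Swan. CZF does not have the existence property. *Ann. Pure Appl. Logic* 165, 2014.
16. A. S. Troelstra and D. van Dalen. *Constructivism in Mathematics*, vol. I. North-Holland, 1988.
17. A. Visser. Rules and arithmetics. *Notre Dame J. Formal Logic* 40, 1999.

## Appendix A. Constructions and proofs

Every case distinction on $h\in O$ below eliminates a disjunction supplied by Definition 5 or Lemma 6. We never assume that membership in $O$ is decidable.

### A.1 Logic and bounded formulas

*Proof of Lemma 6.* For atomic formulas, downward closure follows by induction on the definition of forcing, since $h'\le h$ implies $h'\wedge k\le h\wedge k$. Null contexts force all memberships, and hence all equalities.

If $h\Vdash a\in b$ through an entry $(k,c)$, then $h\models a^\circ=c^\circ$, and $Fh\subseteq Fk$ gives $Fh\to c^\circ\in b^\circ$. So $h\models a^\circ\in b^\circ$. For equality the last assertion is part of the definition. All three assertions extend to compound formulas by induction. ∎

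**Lemma 18.** If $\varphi$ follows from $\Gamma$ in intuitionistic predicate logic with equality, then $h\Vdash\Gamma$ implies $h\Vdash\varphi$, for all contexts and all assignments of names.

*Proof.* Reflexivity of equality follows by induction on names, and symmetry holds by definition.

We prove transitivity by induction on the middle name $b$. Assume it for the names in the entries of $b$. We first show

$$h\Vdash x\in b\ \text{ and }\ h\Vdash b=c\quad\Longrightarrow\quad h\Vdash x\in c.\tag{2}$$

Either $h\in O$, or there is $(k,b')\in b^\bullet$ with $h\le k$ and $h\Vdash x=b'$. In the second case $h\le h\wedge k$, so $h\Vdash b'\in c$. Then either $h\in O$, or there is $(k',c')\in c^\bullet$ with $h\le k'$ and $h\Vdash b'=c'$. Transitivity through $b'$ proves (2).

Now let $h$ force $a=b$ and $b=c$. For $(k,x)\in a^\bullet$ we have $h\wedge k\Vdash x\in b$, so $h\wedge k\Vdash x\in c$ by (2). The other inclusion is symmetric, and the truth clause is immediate. So $h\Vdash a=c$. Congruence for the left argument of $\in$ follows from transitivity, and congruence for the right argument is (2).

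The rest is the usual soundness proof for Kripke semantics, by induction on natural deduction derivations. The introduction rules for $\to$ and $\forall$ also require a truth clause. It holds because $h\models\bigwedge\Gamma^\circ$ by Lemma 6, and the derivation itself proves the conclusion from $\Gamma$. ∎

**Lemma 19.** We have

$$h\Vdash\exists x\in a\,\varphi\iff h\in O\ \vee\ \exists(k,b)\in a^\bullet\,(h\le k\text{ and }h\Vdash\varphi(b)),$$
$$h\Vdash\forall x\in a\,\varphi\iff h\models\forall x\in a^\circ\,\varphi^\circ\ \text{ and }\ \forall(k,b)\in a^\bullet\,(h\wedge k\Vdash\varphi(b)).$$

*Proof.* Each entry $(k,b)$ of $a$ satisfies $k\Vdash b\in a$. Conversely, if $h'\Vdash c\in a$, then either $h'$ is null, or $h'\le k$ and $h'\Vdash c=b$ for some entry $(k,b)$. In the latter case Lemma 18 allows us to exchange $b$ and $c$ in $\varphi$. Both equivalences follow. ∎

**Lemma 20.** If $\varphi$ is bounded, then $\|\varphi\|$ is small.

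*Proof.* For bounded $\theta$, the sieve $\{h\mid h\models\theta\}$ is small by Definition 4.

We show by induction on $a$ that $\|a=b\|$ is small for every $b$. Unfold the clauses for equality and membership once, and use symmetry. This expresses $\|a=b\|$ in terms of the truth clause, $O$, principal sieves, and the sieves $\|c=d\|$ with $c$ occurring in an entry of $a$. The only operations used are set-indexed unions, set-indexed intersections and $(-)/k$, so Lemma 2 applies.

Smallness of $\|a\in b\|$ follows. For compound formulas, use induction with Lemmas 2 and 19. ∎

### A.2 The axioms

*Proof of Theorem 7.* By Lemma 18, it suffices to force the axioms of $T$. The truth clauses for their outer universal quantifiers and implications hold because we work in $T$. We use Lemma 19 throughout.

**Extensionality.** If $h$ forces $a\subseteq b$ and $b\subseteq a$, then the three conditions for $h\Vdash a=b$ hold.

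**Pairing and Union.** Use the names

$$\big(\{a^\circ,b^\circ\},\ \{(\top,a),(\top,b)\}\big)\quad\text{and}\quad\Big(\bigcup a^\circ,\ \{(k\wedge k',c)\mid(k,b)\in a^\bullet,\ (k',c)\in b^\bullet\}\Big).$$

**Infinity.** The name $\check 0$ is forced to be empty. The entries of the canonical name of $n+1$ are those of $\check n$ together with $(\top,\check n)$, so this name is forced to be the successor of $\check n$. Hence $\check\omega$ is forced to consist exactly of the empty set and the successors of its own members. This property characterizes $\omega$ in CZF.

**Set Induction.** Suppose $h\Vdash\forall x\,(\forall y\in x\,\varphi(y)\to\varphi(x))$. Lemma 6 and Set Induction give $h\models\forall x\,\varphi^\circ$. We prove $h\Vdash\varphi(a)$ by induction on $a$. For each entry $(k,b)$ of $a$, the induction hypothesis gives $h\wedge k\Vdash\varphi(b)$. Thus $h\Vdash\forall y\in a\,\varphi(y)$, and so $h\Vdash\varphi(a)$.

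**Separation.** Let $\varphi$ be bounded, or arbitrary if $T$ has full Separation. Each sieve $\|\varphi(b)\|$ is small: by Lemma 20 in the first case, and because it is a set in the second. By Lemma 2, take generating sets $G_b$ for the names $b$ in the entries of $a$. Define a name $c$ by

$$c^\circ=\{x\in a^\circ\mid\varphi^\circ(x)\},$$
$$c^\bullet=\{(k\wedge g,b)\mid(k,b)\in a^\bullet,\ g\in G_b,\ F(k\wedge g)\to\varphi^\circ(b^\circ)\}.$$

Then $\top\Vdash\forall x\in c\,(x\in a\wedge\varphi(x))$.

For the converse inclusion, let $(k,b)\in a^\bullet$ and let $h\le k$ force $\varphi(b)$. Take $g\in G_b$ with $h\le g$. Since $k\wedge g\Vdash\varphi(b)$, Lemma 6 shows that $k\wedge g\in O$ or $(k\wedge g,b)\in c^\bullet$. In both cases $h\Vdash b\in c$. The truth clauses follow from the definition of $c^\circ$.

**Strong Collection.** Suppose $h\Vdash\forall x\in a\,\exists y\,\varphi$. The case $h\in O$ is trivial, so assume $Fh\to\forall x\in a^\circ\,\exists y\,\varphi^\circ$. Put $a_h=\{x\in a^\circ\mid Fh\}$. Strong Collection gives a set $B$ with $\mathrm{Coll}_{\varphi^\circ}(a_h,B)$.

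Say that a set $s$ *answers* an entry $(k,b)\in a^\bullet$ if one of the following holds:

- $s=\emptyset$ and $h\wedge k\in O$;
- $s=\{(k,c)\}$ for a name $c$ such that $h\wedge k\Vdash\varphi(b,c)$ and $F(h\wedge k)\to\varphi^\circ(b^\circ,c^\circ)$.

By Lemma 6, every entry has an answer. Strong Collection gives a set $E$ that contains an answer to every entry, and each of whose members answers some entry. Define the name

$$d=d(B,E)=\Big(B\cup\{c^\circ\mid(k,c)\in\textstyle\bigcup E,\ Fk\},\ \ \bigcup E\Big).$$

Assume $Fh$. Then $a_h=a^\circ$. Each element $c^\circ$ added to $B$ comes from an answer to an entry $(k,b)$ for which $Fk$ holds. Then $b^\circ\in a^\circ$ and $F(h\wedge k)$ hold, and hence so does $\varphi^\circ(b^\circ,c^\circ)$. This proves $h\models\mathrm{Coll}_{\varphi^\circ}(a^\circ,d^\circ)$.

For each entry $(k,b)$ of $a$, its answer shows $h\wedge k\Vdash\exists y\in d\,\varphi(b,y)$. Each entry $(k,c)$ of $d$ comes from an answer to an entry $(k,b)$ of $a$, so $h\wedge k\Vdash\exists x\in a\,\varphi(x,c)$. Therefore $h\Vdash\mathrm{Coll}_\varphi(a,d)$.

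**Subset Collection.** If $T$ has Powerset, this follows from the other axioms. Otherwise $F$ is constant, with value $u$ say, so $a_h$ does not depend on $h$. Given names $a$ and $b$, put

$$S=\{\emptyset\}\cup\big\{\{(k,c)\}\mid(k,x)\in a^\bullet,\ (k',c)\in b^\bullet\big\}.$$

Suppose $h\Vdash\forall x\in a\,\exists y\in b\,\varphi(x,y,w)$, and repeat the preceding construction. The witnesses for $a_h$ can now be found in $b^\circ$, and the answers can be found in $S$.

Apply Subset Collection to $a_h$, $b^\circ$ and $\varphi^\circ$, and also to $a^\bullet$, $S$ and the relation of answering. We obtain sets $C_1$ and $C_2$, independent of $h$ and $w$, such that we can take $B\in C_1$ and $E\in C_2$. We may assume that $\emptyset\in C_2$ and that all members of $C_2$ are subsets of $S$. Put

$$\mathcal D=\{d(B,E)\mid B\in C_1,\ E\in C_2\},\qquad c=\big(\{d^\circ\mid d\in\mathcal D\},\ \{\top\}\times\mathcal D\big).$$

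Then $h\Vdash\exists d\in c\ \mathrm{Coll}_\varphi(a,d)$ for all $h$ and $w$ as above. The truth clauses for the quantifier $\forall w$ and for the implication hold because $C_1\subseteq c^\circ$, and $a_h=a^\circ$ under $u$.

**Powerset.** If $T$ has Powerset, then $\mathcal C$ is a set. Let $\mathcal D$ consist of the names $d$ with $d^\circ\subseteq a^\circ$ and $d^\bullet\subseteq\mathcal C\times\{b\mid(k,b)\in a^\bullet\}$. It is a set by Powerset and Bounded Separation. Put $c=(\mathcal P(a^\circ),\{\top\}\times\mathcal D)$.

Suppose $h\Vdash s\subseteq a$. The name $d$ constructed under Separation for $\{x\in a\mid x\in s\}$ belongs to $\mathcal D$. By Extensionality, $h\Vdash s=d$, so $h\Vdash s\in c$. The truth clauses hold by the choice of $c^\circ$. ∎

### A.3 Reduction to a bounded premise

*Proof of Lemma 12.* Call a set $a$ *negligible* if $\neg\psi\to\neg a$. The union of a set of negligible sets is negligible. Define

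$$\Diamond\theta\ :\iff\ \exists a\,\big(a\text{ is negligible}\wedge(\neg a\to\theta)\big).$$

We have $\theta\to\Diamond\theta$ and $(\theta\to\theta')\to(\Diamond\theta\to\Diamond\theta')$, and $\Diamond$ preserves conjunctions. By Strong Collection and a union,

$$\forall x\in b\ \Diamond\theta\ \to\ \Diamond\,\forall x\in b\ \theta.\tag{3}$$

For bounded $\chi$, taking $b=\{0\mid\chi\}$ gives

$$(\chi\to\Diamond\theta)\to\Diamond(\chi\to\theta).\tag{4}$$

Applying (4) to $\chi=\neg a$ and taking a binary union gives $\Diamond\Diamond\theta\to\Diamond\theta$.

Let $\theta^\Diamond$ be obtained by placing $\Diamond$ before every atom, $\bot$, disjunction and existential quantifier of $\theta$. For any operator with the properties above, this translation preserves intuitionistic derivability and satisfies $\Diamond\theta^\Diamond\to\theta^\Diamond$. The proof is the same as for the Gödel–Gentzen translation [1]. In particular,

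$$(\forall x\in b\,\theta)^\Diamond\leftrightarrow\forall x\in b\,\theta^\Diamond,\qquad(\exists x\in b\,\theta)^\Diamond\leftrightarrow\Diamond\,\exists x\in b\,\theta^\Diamond.$$

By induction, using (3) and (4), we get $\theta^\Diamond\leftrightarrow\Diamond\theta$ for bounded $\theta$.

We now check that $T$ proves the translations of its axioms.

- The atomic equality axioms, Extensionality, Pairing, Union, Infinity, Bounded Separation, Fullness and Powerset can all be written as $\forall\vec x\,\exists\vec y\,\forall\vec z\,\theta$ with $\theta$ bounded. Such a formula implies its translation.
- The translation of an instance of Set Induction is equivalent to another instance.
- For Strong Collection, assume $\forall x\in b\,\Diamond\exists y\,\theta^\Diamond$. By (3) and Strong Collection, we get $\Diamond\exists d\,\mathrm{Coll}_{\theta^\Diamond}(b,d)$, which implies the translated conclusion.

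Subset Collection follows from the axioms just treated. Thus $T$ proves the translation of each of its theorems.

Under $\neg\psi$, we have $\Diamond\theta\leftrightarrow\theta$, and therefore $\theta^\Diamond\leftrightarrow\theta$, for every $\theta$. Hence $\psi^\Diamond$ implies $\neg\neg\psi$. In that case $1$ is negligible, and $\Diamond\bot$ holds. This proves $(\neg\psi)^\Diamond$.

The translation of the given theorem now yields $\Diamond\exists y\,\varphi^\Diamond$. Since $\varphi^\Diamond$ implies $\neg\psi\to\varphi$, we obtain $\Diamond\exists y\,(\neg\psi\to\varphi)$, which is the statement of the lemma. ∎
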